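\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}[definition]{Claim}
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title{Stepping up with finitely generated hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2010 MSC.} 03E02, 03E10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Todorcevic and Zhang that
$\omega_3\not\to[\omega_1]^4_\omega$ holds in ZFC. A single coloring with four
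clauses works regardless of cardinal arithmetic. The argument rests on a
covering property of the Skolem hull of the given uncountable set.
\end{abstract}

\maketitle

\section{Introduction}

Counterexamples to high-dimensional Ramsey statements are seldom built from
scratch. The usual route, which goes back to Erd\H{o}s, Hajnal and Rado
\cite{EHR}, is to take a counterexample in dimension $k$ and step it up to
dimension $k+1$ on a larger set. If every color has to appear on every
uncountable set, the difficulty lies in those sets on which the
lower-dimensional example cannot be used.

We write $\kappa\not\to[\omega_1]^k_\mu$ if some coloring
$c:[\kappa]^k\to\mu$ maps $[\Gamma]^k$ onto $\mu$ for every uncountable
$\Gamma\subseteq\kappa$. Todorcevic proved
$\omega_1\not\to[\omega_1]^2_{\omega_1}$ in \cite{Tod87}, and Moore
\cite{Moore} later obtained its rectangular form. In \cite{Tod94}, Todorcevic
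proved $\omega_2\not\to[\omega_1]^3_\omega$ and showed that $\omega_1$ colors
are possible exactly when Chang's conjecture fails; see \cite{FR} for
extensions. The next case was settled recently by Todorcevic and Zhang.

\begin{theorem}[Todorcevic--Zhang {\cite[Theorem 1.1]{TZ}}]\label{thm:main}
$\omega_3\not\to[\omega_1]^4_\omega$.
\end{theorem}

Their proof distinguishes three configurations of cardinal arithmetic. These
provide, respectively, a special $\omega_3$-Aronszajn tree, a weak Kurepa tree
with at least $\omega_3$ branches, and $\omega_3$ distinct reals. Each
configuration has its own coloring, with seven or eight clauses.

The proof given here uses one coloring with four clauses. It needs no cardinal
arithmetic, no Aronszajn or Kurepa trees, no $\rho$-function and no stationary
sets. We quote the theorems of \cite{Tod94} and \cite{Moore}, both of which are
also inputs to \cite{TZ}. Apart from textbook facts, everything else is proved
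below.

Here is the idea. We shrink $\Gamma$ until all its uncountable subsets have the
same Skolem hull $M$. Classical stepping up and two oscillation arguments then
reduce the theorem to the case in which every countable subset of $M$ lies in a
finitely generated submodel. Three points of $\Gamma$ suffice to generate such
a submodel. The fourth point selects a prescribed countable ordinal, by a
minimality argument, and Moore's coloring finishes the proof.

Much of the technique is borrowed. Lemma~\ref{lem:three} is Kuratowski's
argument \cite{Kur}, used for compression as in \cite{BHMSY}.
Lemma~\ref{lem:osc} is Todorcevic's reflection argument
\cite[Lemma~8.1.2]{walks}, and Section~\ref{sec:omega2} is a variant of his
combination of walks with oscillation (\cite{Tod87}, \cite[Chapter~8]{walks}).
Clause~(2) of our coloring follows \cite{Tod94} in spending one coordinate to
cut off an uncontrolled initial segment, and its hypothesis is a form of his
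non-triviality condition. As in \cite{TZ}, the splitting pattern of a quadruple
decides which clause is used. Two further ideas come from \cite{TZ}: projecting
two disjoint pairs to $\omega_2$ and oscillating there, and applying Moore's
coloring to an ordinal given by a fixed triple and an ordinal selected by a
fourth point \cite[Section~7.1]{TZ}. Truncating an enumeration by means of a
splitting level is the device behind the square-bracket operation of
\cite{Tod87}. As far as we know, the new ingredients are the covering argument
of Lemma~\ref{lem:cover} and the rank of Section~\ref{sub:cover}. Together they
take the place of the analysis of trees in \cite{TZ}.

The remaining sections are arranged in this way.
\begin{enumerate}
\item Section~\ref{sec:prelim} sets up hulls and oscillation.
\item Section~\ref{sec:pruning} prepares the uncountable set.
\item Section~\ref{sec:omega2} constructs an auxiliary coloring of pairs.
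\item Section~\ref{sec:main} defines the coloring of quadruples and proves
Theorem~\ref{thm:main}.
\item Section~\ref{sec:questions} discusses the limits of the argument.
\end{enumerate}

\section{Preliminaries and notation}\label{sec:prelim}

These are the two results that we use without proof.

\begin{fact}[Todorcevic \cite{Tod94}]\label{fact:triples}
There is $h:[\omega_2]^3\to\omega$ such that $h''[X]^3=\omega$ for every
uncountable $X\subseteq\omega_2$.
\end{fact}

\begin{fact}[Moore \cite{Moore}]\label{fact:Moore}
There is $g:[\omega_1]^2\to\omega$ such that for all uncountable
$A,B\subseteq\omega_1$ and all $n<\omega$ there are $\alpha\in A$ and
$\beta\in B$ with $\alpha<\beta$ and $g(\alpha,\beta)=n$.
\end{fact}

An ordinal-valued function on a set of order type $\omega_1$ is nondecreasing
on an uncountable subset: recursively choose a point of least value among those
above all earlier choices. If the function is countable-to-one, it is therefore
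strictly increasing on an uncountable subset.

Three sequences stay fixed throughout the paper.
\begin{itemize}
\item For $\beta<\omega_3$, $e_\beta:\beta\to|\beta|$ is an injection.
\item The functions $b_\alpha:\omega_2\to2$ $(\alpha<\omega_3)$ are pairwise
distinct. For $\alpha\neq\beta$, $\Delta(\alpha,\beta)$ is the least $\xi$ with
$b_\alpha(\xi)\neq b_\beta(\xi)$.
\item For limit $y<\omega_2$, $C_y$ is a club in $y$ of order type at most
$\omega_1$ with $0\in C_y$. We put $C_{x+1}=\{0,x\}$ for $x<\omega_2$.
\end{itemize}

\begin{definition}
Let $\mathfrak H=(H(\omega_4),\in,<^*,\vec e,\vec b,\vec C)$, where $<^*$ is a
well-order of $H(\omega_4)$. For $X\subseteq H(\omega_4)$, the \emph{hull}
$\Sk(X)\prec\mathfrak H$ consists of the elements definable in $\mathfrak H$
from parameters in $X$. For $z\in H(\omega_4)$, put
\[
M_z=\Sk(\{z\}),\qquad \|z\|=\otp(M_z\cap\omega_3)<\omega_1 .
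\]
\end{definition}

Thus $M_a=\Sk(a)$ for finite $a\subseteq\omega_3$. If $M\prec\mathfrak H$, then
$M\cap\omega_1$ is an ordinal, and $M_z\subseteq M$ for all $z\in M$.

\begin{lemma}\label{lem:three}
Every finite $F\subseteq\omega_3$ with at least three elements has a
three-element subset $a$ such that $\max F\in a$ and $F\subseteq M_a$.
\end{lemma}

\begin{proof}
Let $\delta=\max F$. For $x\in F\setminus\{\delta\}$ put
$f_2(x)=e_\delta(x)<\omega_2$, and let $\gamma$ be the point at which $f_2$ is
largest. For $x\in F\setminus\{\gamma,\delta\}$ put
$f_1(x)=e_{f_2(\gamma)}(f_2(x))<\omega_1$, and let $\beta$ be the point at
which $f_1$ is largest. Every other $x\in F$ is definable from
$\beta,\gamma,\delta$ and the integer $e_{f_1(\beta)}(f_1(x))$.
\end{proof}

A \emph{model} is a countable elementary submodel of $H(\chi)$, for a fixed
large regular $\chi$. A \emph{filtration} is a continuous $\in$-chain
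$\langle N_i:i<\omega_1\rangle$ of models. Suppose $\lambda$ has cofinality
$\omega_1$, and write $\lambda_N=\sup(N\cap\lambda)$. If $\lambda\in N_0$, then
$\langle\lambda_{N_i}:i<\omega_1\rangle$ is the increasing enumeration of a
club in $\lambda$. If $X$ belongs to a model $N$ and has order type $\omega_1$
and supremum $\lambda$, then
\begin{equation}\label{eq:trace}
X\cap\lambda_N\text{ is contained in }N\text{ and cofinal in }\lambda_N .
\end{equation}

\begin{definition}
For sets of ordinals $F$ and $E$, let $\osc(F,E)$ be the number of ordinals of
the form $\min(E\setminus x)$ with $x\in F$, or $0$ if there are infinitely
many. Here $E\setminus x=\{\xi\in E:\xi\geq x\}$.
\end{definition}

\begin{lemma}\label{lem:osc}
Let $N_1\in\dots\in N_n$ be models. Suppose $N_1$ contains an ordinal $\lambda$
of cofinality $\omega_1$, an ordinal $\theta<\lambda$, and a sequence
$\langle E_p:p\in P\rangle$ of bounded subsets of $\lambda$. Put
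$\lambda_k=\lambda_{N_k}$ and $\lambda_{n+1}=\lambda$. Suppose some term $E$ of
the sequence satisfies $E\cap\lambda_1\subseteq\theta$ and
\begin{equation}\label{eq:gaps}
\sup(E\cap\lambda_k)<\lambda_k,\qquad
E\cap[\lambda_k,\lambda_{k+1})\neq\emptyset\qquad(1\leq k\leq n).
\end{equation}
Then there is $p\in P\cap N_n$ such that $E_p\setminus\theta$ is contained in
the union of the $n$ intervals $(\sup(E\cap\lambda_k),\lambda_k)$ and meets
each of them. In particular, $E_p\setminus\theta$ is disjoint from $E$, and
$\osc(E_p\setminus\theta,E)=n$.
\end{lemma}

\begin{proof}
Let $I,J$ range over intervals $[\xi,\xi']$ with $\xi\leq\xi'<\lambda$. Write
$QI$ for ``there are $I$ with $\min I$ arbitrarily large below $\lambda$''. Let
$\psi(I_1,\dots,I_n)$ say that for some $p\in P$, the set $E_p\setminus\theta$
is contained in $I_1\cup\dots\cup I_n$ and meets every $I_k$.

Choose intervals $J_k\supseteq E\cap[\lambda_k,\lambda_{k+1})$ with
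$\min J_k=\lambda_k$. By \eqref{eq:gaps} we can take $J_k\in N_{k+1}$ for
$k<n$. We show by downward induction on $k=n+1,\dots,1$ that
\[
QI_k\cdots QI_n\ \psi(J_1,\dots,J_{k-1},I_k,\dots,I_n).
\]
For $k=n+1$ this is witnessed by $E$. For $k\leq n$ all parameters of the
statement lie in $N_k$. So if it failed, the quantifier $QI_k$ would fail above
some bound in $N_k\cap\lambda$. But $J_k$ lies above every such bound, and it
is a witness by the induction hypothesis.

Hence $QI_1\cdots QI_n\,\psi(I_1,\dots,I_n)$. By elementarity, choose
successively $I_k\in N_k$ above $\sup(E\cap\lambda_k)$, keeping the statement
with the remaining quantifiers true. Then
$I_k\subseteq(\sup(E\cap\lambda_k),\lambda_k)$, and any $p\in N_n$ witnessing
$\psi(I_1,\dots,I_n)$ is as required.
\end{proof}

\section{Minimal sets and basic pruning}\label{sec:pruning}

\begin{definition}
A set $\Gamma\subseteq\omega_3$ of order type $\omega_1$ is \emph{minimal} if
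$\Sk(\Sigma)=\Sk(\Gamma)$ for every uncountable $\Sigma\subseteq\Gamma$.
\end{definition}

Uncountable subsets of minimal sets are minimal.

\begin{lemma}\label{lem:minimal}
Every uncountable subset of $\omega_3$ has a minimal subset.
\end{lemma}

\begin{proof}
Take a subset $\Gamma$ of order type $\omega_1$. After shrinking it twice, we
may assume that neither $\sup(\Sk(\Gamma)\cap\omega_1)$ nor
$\sup(\Sk(\Gamma)\cap\omega_2)$ can be lowered by passing to an uncountable
subset. Let $\Sigma\subseteq\Gamma$ be uncountable, and put
$M'=\Sk(\Sigma)\subseteq M=\Sk(\Gamma)$.

Suppose that $x<y<\omega_3$, $x\in M$, $y\in M'$ and $M\cap|y|\subseteq M'$.
Then $e_y(x)\in M'$, so $x\in M'$. Now $\omega\subseteq M'$, and $M'$ contains
a cofinal subset of each of $M\cap\omega_1$, $M\cap\omega_2$ and $\Gamma$. It
follows that these three sets, one after the other, are contained in $M'$.
Thus $M'=M$.
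\end{proof}

\begin{definition}
For $X\subseteq\omega_3$ with at least two elements, let $\Delta(X)$ be the
least value of $\Delta$ on pairs from $X$. The \emph{sides} of $X$ are
\[
X^i=\{x\in X:b_x(\Delta(X))=i\}\qquad(i<2).
\]
For $s\in2^{<\omega}$, put $X^\emptyset=X$ and $X^{s^\frown i}=(X^s)^i$. We
call $X$ \emph{perfect} if every $X^s$ is defined and uncountable. We call an
uncountable $X$ a \emph{comb} if there is a strictly increasing sequence
$\langle\xi_x:x\in X\rangle$ in $\omega_2$ with $\Delta(x,y)=\xi_x$ for all
$x<y$ in $X$.
\end{definition}

If $r\subseteq X$ meets both sides of $X$, then $r^i=r\cap X^i$ for $i<2$.

\begin{lemma}\label{lem:perfect}
If $\Gamma\subseteq\omega_3$ has order type $\omega_1$ and contains no comb,
then $\Gamma$ becomes perfect after countably many points are removed.
\end{lemma}

\begin{proof}
It suffices to show that every uncountable $U\subseteq\Gamma$ has a
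co-countable subset with two uncountable sides. We then repeat this along
$2^{<\omega}$ and remove all points discarded on the way.

Let $\zeta$ be least such that both sets $\{x\in U:b_x(\zeta)=i\}$ are
uncountable, and let $\zeta=\omega_2$ if there is no such ordinal. For
$\xi<\zeta$, let $t(\xi)$ be the value of $b_x(\xi)$ for all but countably many
$x\in U$. Let $V=\{x\in U:b_x\restriction\zeta\neq t\}$, and for $x\in V$ let
$\xi_x$ be the first place where $b_x$ and $t$ differ. The map $x\mapsto\xi_x$
is countable-to-one, and an uncountable set on which it is strictly increasing
would be a comb. So $V$ is countable. As the $b_x$ are distinct,
$\zeta<\omega_2$, and $U\setminus V$ has two uncountable sides.
\end{proof}

\begin{definition}
A family $\mathcal E$ \emph{absorbs} a set $X$ if every countable subset of $X$
is contained in a single member of $\mathcal E$.
\end{definition}

\begin{lemma}\label{lem:cover}
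Let $\Gamma$ be minimal and $M=\Sk(\Gamma)$. Suppose $\mathcal E\subseteq M$ is
a family of sets of ordinals, each of size at most $\aleph_1$, which absorbs a
club $D$ in $\sup\Gamma$.
\begin{enumerate}
\item If $\omega_1\subseteq M$, then $\{M_z:z\in M\}$ absorbs $M$.
\item If $M\cap\omega_1$ is countable, then $\{\otp(E):E\in\mathcal E\}$ is
uncountable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a set \emph{small} if it is contained in $M_z$ for some $z\in M$. The
union of two small sets is small, and so is the hull of a small set. If
$E\in M$ has size at most $\aleph_1$, then every countable $Y\subseteq E$ is
small. Indeed, take an injection $f:E\to\omega_1$ in $M$ and $\nu<\omega_1$
with $f''Y\subseteq\nu$. Then $z=(f,\nu)\in M$ and $Y\subseteq M_z$.

It follows that all countable subsets of $D$ are small, and in particular that
$D\subseteq M$. For $\alpha\in\Gamma$, let $d(\alpha)$ be the least member of
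$D$ above $\alpha$, and put
\[
\xi(\alpha)=e_{d(\alpha)}(\alpha)\in M\cap\omega_2 .
\]
Take an uncountable $\Sigma\subseteq\Gamma$ on which $\xi$ is nondecreasing.
For $\beta\in\Sigma$, the countable sets $d''(\Sigma\cap\beta)\subseteq D$ and
$\xi''(\Sigma\cap\beta)\subseteq\xi(\beta)+1$ are both small. Since $\alpha$ is
definable from $d(\alpha)$ and $\xi(\alpha)$, the hull $\Sk(\Sigma\cap\beta)$
is small. These hulls form an increasing $\omega_1$-chain, whose union is $M$
by minimality. So every countable subset of $M$ lies in one of them.

(2) We may assume that $D$ consists of limit points of $\Gamma$. For $y\in D$,
let $y^*$ be the least member of $\Gamma$ above $y$. Given $\nu<\omega_1$, take
$E\in\mathcal E$ containing the first $\nu$ points of $D$. As $y$ runs through
these points, the ordinals $\otp(E\cap y^*)$ increase strictly and belong to
$M$. Hence $M\cap(\otp(E)+1)$ has order type at least $\nu$. On the other hand,
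$M\cap w$ is countable for each $w\in M\cap\omega_2$, because $e_w$ maps it
into $M\cap\omega_1$. So countably many values of $\otp(E)$ cannot serve for
all $\nu$.
\end{proof}

\section{A 2-dimensional coloring on
\texorpdfstring{$\omega_2$}{omega-2}}\label{sec:omega2}

If $x$ is a member of $C_y$ other than the largest, let $y[x]$ be the next
member of $C_y$, so that $x<y[x]<y$. Otherwise $y[x]$ is undefined. The
following map walks down from two ordinals in parallel for as long as it can,
and then counts oscillations.

\begin{definition}\label{def:o}
For $0<u,w<\omega_2$, define $o(u,w)$ by recursion on $w$. Put
$x=\sup(C_w\cap u)$. If $u[x]$ and $w[x]$ are both defined, let
$o(u,w)=o(u[x],w[x])$. Otherwise let
\[
o(u,w)=\osc(C_u\setminus\theta,C_w),\quad\text{where }
\theta=\sup(C_u\cap C_w)+1 .
\]
\end{definition}

\begin{proposition}\label{prop:pairs}
Suppose $M\prec\mathfrak H$ and $M\cap\omega_1$ is countable. For every
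uncountable $W\subseteq(M\cap\omega_2)\setminus\{0\}$ and every integer
$n\geq2$, there are $u<w$ in $W$ with $o(u,w)=n$.
\end{proposition}

\begin{proof}
Put $\mu=M\cap\omega_1$, $X=M\cap\omega_2$ and $\lambda=\sup X$. For $y\in X$
the map $e_y$ sends $X\cap y$ into $\mu$. So $X$ has order type $\omega_1$, and
$W$ is cofinal in $\lambda$. Take a filtration $\langle N_i:i<\omega_1\rangle$
with $X,W,\vec C\in N_0$. Let $\iota$ be the ordinal power $\omega^{\mu+1}$,
let $\delta=\lambda_{N_\iota}$, and fix $w\in W$ above $\delta$.

We walk from $w_0=w$ towards $\delta$. Suppose $w_i\in M$ and
$w_i\geq\delta$. If $C_{w_i}\cap\delta$ is cofinal in $\delta$, we stop.
Otherwise $w_i>\delta$, and we put
\[
x_i=\max(C_{w_i}\cap\delta),\qquad w_{i+1}=w_i[x_i]\geq\delta .
\]
By \eqref{eq:trace}, $x_i=\max(C_{w_i}\cap\xi)$ for some $\xi\in X$, so $x_i$
and $w_{i+1}$ belong to $M$. Since the $w_i$ decrease, we stop at some $w_l$.
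Put $E=C_{w_l}$.

For $\xi\in X\cap\delta$, the set $E\cap\xi$ is a proper initial segment of $E$
and belongs to $M$, so its order type is below $\mu$. Thus
$\otp(E\cap\delta)\leq\mu$. Every nonempty final segment of $\iota$ has order
type $\iota>\mu$, so $\lambda_{N_i}\notin E$ for cofinally many $i<\iota$. We
can therefore choose $N'_1\in\dots\in N'_n$ among the $N_i$ $(i<\iota)$ so that
the ordinals $\lambda_k=\lambda_{N'_k}$ exceed $x_0,\dots,x_{l-1}$, lie outside
$E$, and are separated from each other by points of $E$. As $E\cap\delta$ is a
club in $\delta$, condition \eqref{eq:gaps} holds.

Put $x_l=\max(E\cap\lambda_1)$ and $\theta=x_l+1$. Then $x_l\in M$, for the
same reason as the earlier $x_i$. So $x_0,\dots,x_l\in N'_1$ by
\eqref{eq:trace}. Let $P$ be the set of $u\in W$ for which the ordinals $u_0=u$
and $u_{i+1}=u_i[x_i]$ $(i<l)$ are defined and $x_l\in C_{u_l}$. The sequence
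$\langle C_{u_l}:u\in P\rangle$ belongs to $N'_1$, and its term at $w\in P$ is
$E$. Let $u\in P\cap N'_n$ be given by Lemma~\ref{lem:osc}. Then
$u<\lambda_n<\delta<w$.

For $i<l$ we have $x_i<u_i<\delta$, so $\sup(C_{w_i}\cap u_i)=x_i$. Hence
$o(u,w)=o(u_l,w_l)$. The set $C_{u_l}$ meets the interval
$(\max(E\cap\lambda_n),\lambda_n)$ and $u_l\leq u$, so $u_l$ lies in this
interval. Therefore $\sup(E\cap u_l)=\max(E\cap\lambda_n)$. Since $n\geq2$,
this point belongs to $E\setminus\theta$. So it does not belong to $C_{u_l}$,
and the recursion ends at $(u_l,w_l)$. The largest common point of $C_{u_l}$
and $E$ is $x_l$, and we conclude that
$o(u,w)=\osc(C_{u_l}\setminus\theta,E)=n$.
\end{proof}

\section{Stepping up with hulls}\label{sec:main}

The coloring is built from the following objects.
\begin{itemize}
\item The maps $h$, $g$ and $o$ of Facts~\ref{fact:triples}
and~\ref{fact:Moore} and Definition~\ref{def:o}.
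\item For $\alpha<\beta<\omega_3$, the closure $E(\alpha,\beta)$ of
$\{\xi<\beta:e_\beta(\xi)\leq e_\beta(\alpha)\}$ in the order topology of
$\omega_3$. This is a subset of $\beta+1$ which contains $\alpha$, has size at
most $\aleph_1$, and is definable in $\mathfrak H$ from $\alpha$ and $\beta$.
\item For each $a\in[\omega_3]^3$, a one-to-one enumeration
$\langle z^a_m:m<\omega\rangle$ of $M_a$.
\end{itemize}

For $r=\{\alpha<\beta<\gamma<\delta\}\subseteq\omega_3$, the sides of $r$
determine which of four mutually exclusive clauses gives $c(r)$. If none
applies, or if the indicated value is undefined, then $c(r)=0$.
\begin{enumerate}
\item If $\{\alpha\}$ is a side of $r$, then
$c(r)=h(\Delta(\alpha,\beta),\Delta(\beta,\gamma),\Delta(\gamma,\delta))$.
\item If $r^1=\{\beta\}$, then
$c(r)=\osc(E(\alpha,\gamma)\setminus\beta,\,E(\alpha,\delta))$.
\item If $r^1=\{\alpha,\gamma\}$, then
$c(r)=o(\otp E(\alpha,\beta),\,\otp E(\gamma,\delta))$.
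\item If $r^1=\{x,\delta\}$ with $x<\delta$, let $a=r\setminus\{x\}$ and let
$m$ satisfy $z^a_m=\Delta(x,\delta)$. Then $c(r)=g(\nu,\|a\|)$, where
\[
\nu=\min\{\|z\|:z\in\{z^a_0,\dots,z^a_m\}\text{ and }x\in M_z\}.
\]
\end{enumerate}

\begin{theorem}\label{thm:coloring}
For every uncountable $\Gamma\subseteq\omega_3$ and every integer $n\geq2$,
there is $r\in[\Gamma]^4$ with $c(r)=n$.
\end{theorem}

Theorem~\ref{thm:main} is then witnessed by $r\mapsto\max\{c(r)-2,0\}$.

To prove Theorem~\ref{thm:coloring}, fix $\Gamma$ and $n$. By
Lemma~\ref{lem:minimal} we may assume that $\Gamma$ is minimal. Put
$M=\Sk(\Gamma)$ and $\lambda=\sup\Gamma$.

\subsection{The comb case (1)}

Suppose $\Gamma$ contains a comb $X$, with associated ordinals $\xi_x$. By
Fact~\ref{fact:triples} there are $\alpha<\beta<\gamma$ in $X$ with
$h(\xi_\alpha,\xi_\beta,\xi_\gamma)=n$. For any $\delta\in X$ above $\gamma$,
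clause~(1) applies to $\{\alpha,\beta,\gamma,\delta\}$ and gives the color $n$.

From now on we assume that $\Gamma$ contains no comb. By
Lemma~\ref{lem:perfect} we may also assume that $\Gamma$ is perfect; this
changes neither $M$ nor $\lambda$. For uncountable $A\subseteq\Gamma^{01}$, put
\[
\mathcal E_A=\{E(\alpha,\beta):\alpha\in A,\ \beta\in\Gamma^{00},\
\alpha<\beta\}\subseteq M .
\]

\subsection{The upstairs oscillation case (2)}

Suppose some $\mathcal E_A$ absorbs no club in $\lambda$. Take a filtration
$\langle N_i:i<\omega_1\rangle$ with $\Gamma,A,\vec e,\vec b\in N_0$, and let
$D=\{\lambda_{N_i}:i<\omega_1\}$. No tail of $D$ is absorbed. So there are
countable sets $Y_0,\dots,Y_n\subseteq D$, none of them contained in a member
of $\mathcal E_A$, and points $x_1,\dots,x_n\in A$, such that
\[
Y_0<Y_1<x_1<Y_2<x_2<\dots<Y_n<x_n .
\]
Fix $\delta\in\Gamma^{00}$ above $x_n$, and let $x$ be the $x_k$ at which
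$e_\delta$ is largest. Some $y\in Y_0$ lies outside the closed set
$E(x,\delta)$. By \eqref{eq:trace}, $y$ is a limit point of $A$, so some
$\alpha\in A\cap y$ also lies outside $E(x,\delta)$. Then
$e_\delta(\alpha)>e_\delta(x)$, and hence $E=E(\alpha,\delta)$ contains all of
$x_1,\dots,x_n$.

For $1\leq k\leq n$, pick $\lambda_k\in Y_k\setminus E$, and let $N'_k$ be the
model of the filtration with $\lambda_k=\lambda_{N'_k}$. Since $E$ is closed
and contains the $x_k$, condition \eqref{eq:gaps} holds. By \eqref{eq:trace},
$\alpha\in N'_1$, and there is $\beta\in\Gamma^1\cap N'_1$ above
$E\cap\lambda_1$. In particular $\beta>\alpha$. Apply Lemma~\ref{lem:osc} with
$\theta=\beta$ to the sequence
$\langle E(\alpha,p):p\in\Gamma^{00},\ p>\beta\rangle$. We obtain
$\gamma\in\Gamma^{00}$ with $\beta<\gamma<\lambda_n<\delta$ and
\[
\osc(E(\alpha,\gamma)\setminus\beta,\,E(\alpha,\delta))=n .
\]
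Since $\alpha,\gamma,\delta\in\Gamma^0$ and $\beta\in\Gamma^1$, clause~(2)
gives $\{\alpha,\beta,\gamma,\delta\}$ the color $n$.

\subsection{The downstairs oscillation case (3)}

Suppose that every $\mathcal E_A$ absorbs a club in $\lambda$ and that
$M\cap\omega_1$ is countable. Apply Lemma~\ref{lem:cover}(2) to the families
$\mathcal E_A$ for tails $A$ of $\Gamma^{01}$. This lets us choose recursively
$\alpha_i\in\Gamma^{01}$ and $\beta_i\in\Gamma^{00}$ $(i<\omega_1)$ so that
$\alpha_i<\beta_i<\alpha_j$ for $i<j$ and the ordinals
\[
w_i=\otp E(\alpha_i,\beta_i)\in M\cap\omega_2
\]
are pairwise distinct. Passing to a subsequence, we may assume that they
increase. By Proposition~\ref{prop:pairs} there are $i<j$ with $o(w_i,w_j)=n$.
The set $r=\{\alpha_i,\beta_i,\alpha_j,\beta_j\}$ has
$r^1=\{\alpha_i,\alpha_j\}$, so clause~(3) gives $c(r)=n$.

\subsection{The covering case (4)}\label{sub:cover}

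In the remaining case, every $\mathcal E_A$ absorbs a club in $\lambda$ and
$\omega_1\subseteq M$. By Lemma~\ref{lem:cover}(1), $\{M_z:z\in M\}$ absorbs
$M$.

\begin{claim}\label{claim:triple}
Let $Y\subseteq M$ be countable, $s\in2^{<\omega}$ and $\theta<\lambda$. There
is $a\in[\Gamma]^3$ with $Y\subseteq M_a$ whose largest element lies in
$\Gamma^s\setminus\theta$ and whose other two elements lie in $\Gamma^0$.
\end{claim}

\begin{proof}
Take $z\in M$ with $Y\subseteq M_z$. By minimality, $z\in\Sk(F)$ for a finite
$F\subseteq\Gamma^0$, which we may take to have at least two elements. Choose
$\delta\in\Gamma^s$ above $\theta$ and $\max F$, and apply
Lemma~\ref{lem:three} to $F\cup\{\delta\}$.
\end{proof}

For countable $Y\subseteq\Gamma$, let $\rk(Y)$ be the least $\nu<\omega_1$ for
which there is a finite $K\subseteq M$ with
\[
Y\subseteq\bigcup_{z\in K}M_z\qquad\text{and}\qquad
\|z\|\leq\nu\ \text{ for all }z\in K .
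\]
The rank exists because $\{M_z:z\in M\}$ absorbs $M$. Whenever the ordinal
$\omega^{\nu+1}$ is split into finitely many pieces, one of them has order type
$\omega^{\nu+1}>\nu$. Hence $\otp(Y)\geq\omega^{\nu+1}$ implies $\rk(Y)>\nu$.

For $\theta\in\Gamma$, put
\[
\nu_\theta=\min\{\rk(\Gamma^s\cap\theta):s\in2^{<\omega}
\text{ begins with }1\}.
\]
There are only countably many sets $\Gamma^s$, and each is uncountable. So for
each $\nu<\omega_1$ we have $\nu_\theta>\nu$ for all sufficiently large
$\theta$. Also, a single $s$ attains the minimum for all $\theta$ in some
uncountable $\Theta\subseteq\Gamma$. For $\theta\in\Theta$, let $K_\theta$ be a
finite set witnessing $\rk(\Gamma^s\cap\theta)=\nu_\theta$.

By recursion on $i<\omega_1$, choose first $\theta_i\in\Theta$ and then, using
Claim~\ref{claim:triple}, a triple $a_i\in[\Gamma]^3$, so that:
\begin{itemize}
\item $\nu_{\theta_i}$ is positive and exceeds $\|a_j\|$ for all $j<i$;
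\item $\max a_i$ lies in $\Gamma^s$ above all $\theta_j$ $(j\leq i)$, and the
other two elements of $a_i$ lie in $\Gamma^0$;
\item $M_{a_i}$ contains $\nu_{\theta_i}$, all members of the sets
$K_{\theta_j}$ $(j\leq i)$, and all the ordinals $\Delta(\Gamma^t)$
$(t\in2^{<\omega})$.
\end{itemize}
The last item lists countably many elements of $M$, so the claim applies. We
have $\nu_{\theta_i}<\|a_i\|<\nu_{\theta_j}$ whenever $i<j$. So
Fact~\ref{fact:Moore} gives $j\leq i$ with $g(\nu_{\theta_j},\|a_i\|)=n$. Write
$\theta=\theta_j$, $a=a_i$ and $\delta=\max a$. It remains to find a fourth
point $x$ which selects $\nu_\theta$.

There are infinitely many $t\supseteq s$ with $\delta\in\Gamma^t$, and their
splitting levels $\Delta(\Gamma^t)$ are distinct members of $M_a$. Choose such
a $t$ for which $\Delta(\Gamma^t)=z^a_m$ with $m$ so large that
\[
K_\theta\subseteq K:=\{z^a_0,\dots,z^a_m\}\subseteq M .
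\]
Let $U$ be the side of $\Gamma^t$ that does not contain $\delta$. By the
definition of $\nu_\theta$, we have $\rk(U\cap\theta)\geq\nu_\theta>0$. So some
$x\in U\cap\theta$ lies in no $M_z$ with $z\in K$ and $\|z\|<\nu_\theta$. But
$x\in\Gamma^s\cap\theta$, so $x$ does lie in some $M_z$ with $z\in K_\theta$,
and this $z$ has $\|z\|\leq\nu_\theta$. Therefore
\[
\min\{\|z\|:z\in K\text{ and }x\in M_z\}=\nu_\theta .
\]
Put $r=a\cup\{x\}$. Then $x<\delta=\max r$, $r^1=\{x,\delta\}$ and
$\Delta(x,\delta)=\Delta(\Gamma^t)=z^a_m$. Clause~(4) gives
$c(r)=g(\nu_\theta,\|a\|)=n$.

The four cases are exhaustive, so Theorem~\ref{thm:coloring} is proved, and
with it Theorem~\ref{thm:main}.\qed

\section{Concluding remarks and questions}\label{sec:questions}

In clause~(4) the point $x$ need not be the smallest member of the quadruple.
This is why the triple supplied by Lemma~\ref{lem:three} can be used as it is,
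without asking where its two lower points lie. In Section~\ref{sec:omega2}, the
fact that $M\cap\omega_2$ has order type $\omega_1$ puts all the parameters
$x_i$ into the first model. This is why the function $\Delta'$ of
\cite{TZosc,TZ} is not needed.

Two steps are specific to $\omega_3$. Lemma~\ref{lem:cover}(1) uses that the
values of each $e_\beta$ have cardinality at most $\aleph_1$. Clause~(3) uses
that a pair determines an ordinal below $\omega_2$ and that a quadruple has
room for two disjoint pairs. So the argument does not answer the following
question, which is recorded in \cite[Section~10]{TZ}.

\begin{question}
Is $\omega_k\not\to[\omega_1]^{k+1}_\omega$ provable in ZFC for $k\geq4$?
\end{question}

\end{document}
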